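\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LM}{\mathcal{L}_M}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\title{Uniqueness in martingale problems for elliptic L\'evy-type operators on the line: the removable discontinuity sets are those of Hausdorff dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study L\'evy-type operators on the line with a bounded measurable characteristic triplet and a diffusion coefficient bounded away from zero. We prove that the martingale problem is well-posed whenever the jump kernel is continuous outside a set of Hausdorff dimension zero. This condition is exact. Every Borel set of positive dimension contains all discontinuities of some jump kernel for which a continuum of Feller processes solve the martingale problem, although the diffusion coefficient is constant. After a time change these processes share one symbol, which is uniformly elliptic of order two and Lipschitz continuous in the space variable.
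\end{abstract}

{\bf 2020 AMS subject classifications:} 60J76, 60G53, 60G46, 60H10, 47G20, 28A78.

{\bf Key words and phrases:} L\'evy-type process, jump diffusion, discontinuous characteristics, martingale problem, uniqueness in law, Feller process, symbol, removable set, Hausdorff dimension.

\section{Introduction}

A particle in a layered medium, or a climate variable with several regimes, is exposed to noise whose law changes abruptly with the state. With such models in mind, Imkeller and Willrich \cite{IW} asked how smooth a measurable triplet $(a,b,\nu)$ on the line, with $a>0$, has to be in order to describe a L\'evy-type process. They addressed existence for the martingale problem when the singularities lie in a closed Lebesgue null set, for instance a threshold or a countable closed set, and they left uniqueness open. K\"uhn \cite{Kuhn} records a doubt about their proof and gives another existence criterion; we use neither result. In this paper we determine, for $a$ bounded away from zero, exactly which sets of discontinuities are compatible with well-posedness.

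Without jumps no smoothness is needed on the line (Stroock and Varadhan \cite{SV}). With jumps, the classical uniqueness theorems are those of Komatsu \cite{Komatsu} and Stroock \cite{Stroock}. See also Lepeltier and Marchal \cite{LM}, the survey of Bass \cite{Bass}, and the perturbation theory of K\"uhn and Kunze \cite{KK}. The classical theorems assume that $\nu(x,\cdot)$ is dominated by a fixed L\'evy measure or is continuous in $x$. Then $\int_{|y|\le\eps}y^2\nu(x,dy)\to0$ locally uniformly, and the jump part is a perturbation of lower order. For a kernel that is merely bounded this convergence is only pointwise, and the jump part can be as strong as the diffusion on all scales. The results closest to ours concern diffusions in higher dimensions. There uniqueness holds if the closure of the discontinuity set is countable (Cerutti, Escauriaza and Fabes \cite{CEF} for one cluster point, Krylov \cite{Krylov} in general) or has small Hausdorff dimension (Safonov \cite{Safonov}). It can fail for measurable coefficients in dimension three and higher (Nadirashvili \cite{Nad}).

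Our main result, Theorem \ref{thm:main}, says the following about a Borel set $S\subset\R$. \emph{The martingale problem is well-posed for all bounded uniformly elliptic triplets whose jump kernel is continuous outside $S$ if and only if $S$ has Hausdorff dimension zero.} Thus countably many discontinuities are always harmless, even if they are dense, whereas a closed null set need not be. In the counterexamples the process is a martingale whose continuous part is a standard Brownian motion, and only one jump size is available at each point. We know of no earlier one-dimensional example of non-uniqueness with a bounded triplet and a uniformly elliptic diffusion part. It follows that even a uniformly elliptic symbol that is Lipschitz in $x$ does not determine a Feller process (Corollary \ref{cor:symbol}). We make no claim about pure jump operators.

The uniqueness proof rests on one estimate: changing the triplet on an interval $I$ changes the resolvent by at most $C|I|^\gamma$ (Proposition \ref{prop:influence}). We bound this change by the expected number of visits to $I$, multiplied by the distance of a solution from the affine functions near $I$. A Liouville argument shows that the product decays. The preliminary estimates for occupation measures adapt the method of Fabes and Stroock \cite{FS}. For non-uniqueness we arrange small intervals along a tree, in such a way that the jumps launched from an interval pass over its parent. The more often the children launch a jump, the less often the parent does. This leads to a perturbation of the recursion $t_v=\tau_v\prod_w(1-t_w)$, whose instability is familiar from amplification by Boolean formulas (Valiant \cite{Valiant}). Positive dimension supplies enough branching for the instability to persist, in analogy with the theorem of Lyons \cite{Lyons} on the Ising model on trees.

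Section \ref{sec:background} collects definitions and the facts we need about operators whose small jumps are dominated by the diffusion. Section \ref{sec:uniqueness} proves well-posedness. Section \ref{sec:sharp} contains the counterexamples and the applications to symbols and stochastic differential equations. The trees are constructed in the appendix.

\section{Theoretical background}\label{sec:background}

\subsection{Function spaces, norms and notations}

We put $B_r(x)=(x-r,x+r)$ and $B_r=B_r(0)$. We write $|E|$ for Lebesgue measure, $\mathcal H^\gamma$ for Hausdorff measure and $\dim$ for Hausdorff dimension. If $J$ is a bounded open interval, $kJ$ is the concentric interval of length $k|J|$, and $\tau_J$ is the first exit time from $J$. Let $\V$ be the space of $C^1$ functions on $\R$ with a bounded Lipschitz derivative. Its bounded elements form $\W=W^{2,\infty}(\R)$. Relations involving second derivatives of such functions hold almost everywhere.

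For $r>0$ we define
\[
[w]_r=\sup_{x\in\R}\frac{|w(x)|}{(1\vee|x|/r)^{3/2}},\qquad
\omega_r(w)=\min_{\ell\text{ affine}}[w-\ell]_r .
\]
For $s\le r$ we have $[w]_s\le[w]_r\le(r/s)^{3/2}[w]_s$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Triplets and their singular sets}

A \emph{triplet} consists of Borel functions $a,b$ on $\R$ and a Borel kernel $\nu$ from $\R$ to $\R\setminus\{0\}$. Its operator is
\[
Af(x)=\tfrac12a(x)f''(x)+b(x)f'(x)+\int\big(f(x+y)-f(x)-yf'(x)\one_{|y|\le1}\big)\nu(x,dy).
\]
The triplet, or the operator, is \emph{admissible} if
\begin{gather}
\inf_x a(x)>0,\tag{A1}\\
\sup_x\Big(a(x)+|b(x)|+\int(1\wedge y^2)\,\nu(x,dy)\Big)<\infty,\tag{A2}\\
\lim_{R\to\infty}\sup_x\nu(x,\{|y|>R\})=0.\tag{A3}
\end{gather}
A family is \emph{uniformly admissible} if these conditions hold uniformly. We call $\nu$ \emph{continuous at $x$} if $z\mapsto\int\phi(y)(1\wedge y^2)\nu(z,dy)$ is continuous at $x$ for every bounded continuous $\phi$ on $\R$.

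\begin{definition}
For an admissible triplet let $\vartheta_\eps(x)=a(x)^{-1}\int_{|y|\le\eps}y^2\nu(x,dy)$. The triplet is \emph{regular} if $\sup_x\vartheta_\eps(x)<1$ for some $\eps>0$. Its \emph{singular set} is
\[
\Sigma=\Big\{x\in\R:\ \sup_{z\in B_\eps(x)}\vartheta_\eps(z)\ge1\text{ for all }\eps>0\Big\}.
\]
\end{definition}

\begin{lemma}\label{lem:sigma}
The set $\Sigma$ is closed, and on each compact set disjoint from it we have $\sup\vartheta_\eps<1$ for all small $\eps$. The kernel $\nu$ is discontinuous at every point of $\Sigma$.
\end{lemma}

\begin{proof}
The first two claims follow from the monotonicity of $\vartheta_\eps$ in $\eps$. Suppose $\nu$ is continuous at $x$. Choose a continuous $\phi:\R\to[0,1]$, equal to $1$ near $0$, with $\int\phi(y)(1\wedge y^2)\nu(x,dy)<\frac12\inf a$. This inequality persists near $x$, so $x\notin\Sigma$.
\end{proof}

\subsection{Martingale problems and resolvents}

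A \emph{solution of the martingale problem} for $A$ is a law on the Skorokhod space $D_\R([0,\infty))$ under which $f(X_t)-\int_0^tAf(X_s)ds$ is a martingale for all $f\in C_c^\infty(\R)$. The problem is \emph{well-posed} if there is exactly one solution for every initial distribution. For uniqueness it suffices that any two solutions with the same initial distribution have the same one-dimensional marginals \cite[Chapter 4, Corollary 4.3]{EK}. A Feller process solves the martingale problem if its law from every starting point does.

\begin{lemma}\label{lem:basic}
Let $A$ belong to a uniformly admissible family and let $\lambda>0$.
\begin{enumerate}
\item[(a)] If $u\in\W$ and $(\lambda-A)u\le0$, then $u\le0$.
\item[(b)] If $0\le\psi\in L^1\cap L^\infty$ and $\phi=\frac12e^{-|\cdot|}*\psi$, then $0\le\phi\le\|\psi\|_{L^1}$ and $(\lambda-A)\phi\ge c\psi-C\|\psi\|_{L^1}$.
\item[(c)] Fix a smooth $\chi:\R\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ outside $B_1$. Then $\chi_{x,R}=\chi((\cdot-x)/R)$ satisfies $\|A\chi_{x,R}\|_\infty\le\eta_R$, where $\eta_R\to0$ as $R\to\infty$.
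\end{enumerate}
Here $c$, $C$ and $(\eta_R)$ depend only on the family.
\end{lemma}

\begin{proof}
(a) Choose $x_1$ with $u(x_1)>\sup u-\eps$, and put $u_\eps(x)=u(x)-\eps\sqrt{1+(x-x_1)^2}$. For $|p|<\eps/2$ the function $u_\eps(x)-p(x-x_1)$ has a global maximum point $x_p$. We have $u(x_p)>\sup u-2\eps$ and $u_\eps'(x_p)=p$. As $u_\eps'$ is Lipschitz, the points $x_p$ do not form a null set. So at one of them $u''$ exists and $\lambda u\le Au$. At this point $x$ we have $u''\le\eps$, $|u'|\le2\eps$,
\[
u(x+y)-u(x)-yu'(x)\le\eps y^2,\qquad u(x+y)-u(x)\le2\eps .
\]
Hence $\lambda(\sup u-2\eps)\le C\eps$, and we let $\eps\to0$.

(b) Use $\phi''=\phi-\psi\le\phi$, the bound $|\phi'|\le\phi\le\|\psi\|_{L^1}$ and Taylor's formula.

(c) This follows from (A2) and (A3).
\end{proof}

Consider any solution of the martingale problem. The martingale property extends to $C_b^2$ by bounded pointwise convergence. By (b) with continuous $\psi$, the measure $f\mapsto\E\int_0^\infty e^{-\lambda t}f(X_t)dt$ has a density $g\le C_\lambda$. Mollification therefore extends the martingale property to $\W$, and
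\begin{equation}\label{eq:dual}
\int g\,(\lambda-A)u\,dx=\E u(X_0),\qquad u\in\W.
\end{equation}
If $X_0=x$, optional stopping applied to $e^{-\lambda t}\chi_{x,R}(X_t)$ gives
\begin{equation}\label{eq:far}
\E\exp(-\lambda\tau_{B_R(x)})\le\eta_R/\lambda .
\end{equation}
The next statement is the classical perturbation argument, in the form we need.

\begin{prop}\label{prop:regular}
If $A$ is regular, then $\lambda-A:\W\to L^\infty$ is bijective for every $\lambda>0$. The inverses $R_\lambda$ form the resolvent of a Feller process that solves the martingale problem. Uniformly over a uniformly admissible family,
\begin{equation}\label{eq:kernel}
|R_\lambda\psi|\le C_\lambda\|\psi\|_{L^1},\qquad R_\lambda\one_{B_R(x)^c}(x)\le\eta_R/\lambda^2 .
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lem:basic}(a) gives $\lambda\|u\|_\infty\le\|(\lambda-A)u\|_\infty$. By Taylor's formula,
\[
\|u''\|_\infty\le C\|Au\|_\infty+\|\vartheta_\eps\|_\infty\|u''\|_\infty+C_\eps(\|u\|_\infty+\|u'\|_\infty).
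\]
Regularity and interpolation yield $\|u\|_\W\le C\|(\lambda-A)u\|_\infty$. This holds uniformly for $sA+(1-s)\partial_x^2$, $0\le s\le1$, so the method of continuity proves bijectivity.

The inverses are positive, satisfy the resolvent equation, and have $\lambda R_\lambda1=1$. Lemma \ref{lem:basic}(b),(c) gives \eqref{eq:kernel}. Hence $R_\lambda$ is an integral operator that preserves $C_0(\R)$. For $f\in C_c^\infty$ we have $\|\lambda R_\lambda f-f\|_\infty\le\|Af\|_\infty/\lambda$, so the Hille--Yosida theorem provides a conservative Feller process. It solves the martingale problem by the Markov property and the identity $f=R_\lambda(\lambda-A)f$.
\end{proof}

\subsection{A normal form}

Let $\LM$ be the class of operators
\[
Lf(x)=f''(x)+\int\big(f(x+y)-f(x)-yf'(x)\big)\nu(x,dy),\qquad\sup_x\int y^2\nu(x,dy)\le M .
\]
They are admissible and annihilate affine functions. Both $\LM$ and regularity are preserved by translations and Brownian scaling. Every admissible operator can be written as
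\begin{equation}\label{eq:normal}
A=\tfrac a2L+B,\qquad L\in\LM,\qquad M=\sup_x\frac2{a(x)}\Big(|b(x)|+\int_{|y|\le1}y^2\nu(x,dy)\Big).
\end{equation}
Here $L$ has the kernel $\frac2a(\one_{|y|\le1}\nu+|b|\delta_{-\operatorname{sgn}b})$, and
\[
Bf(x)=\int_{|y|>1}(f(x+y)-f(x))\nu(x,dy)-|b(x)|\big(f(x-\operatorname{sgn}b(x))-f(x)\big)
\]
is bounded in the supremum norm. If $A$ is regular, so is $L$.

The process of a regular $L\in\LM$ is a square integrable martingale with $2\le d\langle X\rangle_t/dt\le2+M$. By truncation, Dynkin's formula holds for functions in $\V$ and integrable stopping times. Applied to the convex function $\sqrt{1+x^2}$, it shows that $e=\E_x(\tau_{B_1}\wedge t)$ satisfies $2^{-3/2}e\le(2+(2+M)e)^{1/2}$ for $x\in B_1$. By scaling,
\begin{equation}\label{eq:exit}
\E_x\tau_{B_r}+\E_xX_{\tau_{B_r}}^2\le C(M)r^2,\qquad x\in B_r .
\end{equation}

Finally, for a kernel $\nu$ and $g\ge0$ with $\iint g(x)y^2\nu(x,dy)dx<\infty$, put
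\[
K_\nu g(z)=\iint g(x)\,|x+y-z|\,\one_{\{z\text{ lies between }x\text{ and }x+y\}}\,\nu(x,dy)\,dx .
\]
Then $\int K_\nu g\,dz=\frac12\iint g(x)y^2\nu(x,dy)dx$, and Taylor's formula gives, for $w\in\V$,
\begin{equation}\label{eq:taylor}
\iint g(x)\big(w(x+y)-w(x)-yw'(x)\big)\nu(x,dy)\,dx=\int w''K_\nu g\,dz .
\end{equation}

\section{A uniqueness theorem for martingale problems}\label{sec:uniqueness}

In statements about $\LM$, constants depend only on $M$ unless we indicate otherwise. In particular they do not depend on the scale $\eps$ in the definition of regularity.

\subsection{A priori estimates and compactness}

The first lemma follows \cite{FS}. Its last part is the usual passage to the $A_\infty$ property of Coifman and Fefferman \cite{CF}.

\begin{lemma}\label{lem:doubling}
Let $L\in\LM$, let $J$ be a bounded open interval and $0\le p\le8|J|^{-2}$. Let $\mu$ be a finite measure with $\int L\phi\,d\mu\le p\int\phi\,d\mu$ for all nonnegative $\phi\in C^2$ that vanish outside $8J$. Then $\mu(4J)\le C\mu(J)$, and for Borel sets $E\subset J$
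\[
\mu(E)\le C\frac{|E|}{|J|}\mu(J),\qquad\mu(E)\ge c(\eps)\mu(J)\quad\text{if }|E|\ge\eps|J| .
\]
\end{lemma}

\begin{proof}
We scale so that $J=B_{1/8}$ and $p\le128$. Let $\phi=((1-x^2)^+)^k$ with $k$ large, so that $\phi''\ge0$ for $|x|\ge1/16$. Let $1/8\le|x|<1$. Jumps with $|y|\le1/16$ contribute a nonnegative amount to $L\phi(x)$, and the others contribute at least $-M(256\phi+16|\phi'|)$. Moreover $\phi''\ge ck^2(1-x^2)^{k-2}$, while $\phi+|\phi'|\le3k(1-x^2)^{k-2}$. For $|x|\ge1$ we have $L\phi\ge0$. Hence for large $k=k(M)$
\begin{equation}\label{eq:barrier}
(L-p)\phi\ge\phi-C\one_J .
\end{equation}
Integrating against $\mu$ proves the first claim.

Next let $\psi\ge0$ be continuous with support in $J$. Let $\Phi''=\psi$, with $\Phi=0$ to the left of $J$. Multiply $\Phi$ by a smooth cutoff that equals $1$ on $J$ and is supported in $2J$. The product $\phi_1\ge0$ has $\phi_1''\ge\psi-C\|\psi\|_{L^1}$ everywhere, and $L\phi_1\ge0$ outside $2J$. Thus $(L-p)\phi_1\ge\psi-C\|\psi\|_{L^1}\one_{2J}$, which proves the second claim.

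Both claims also apply to all subintervals of $J$. Regard $J$ as a probability space with the uniform law, and normalize $\mu(J)=1$. Let $g$ be the density of $\mu$ and $(g_j)$ its dyadic martingale. We have shown that $g\le Cg_j$ and $g_j\le Cg_{j+1}$. Put $S_0=0$ and $S_{i+1}=\inf\{j>S_i:g_j<g_{S_i}/2\}$. By optional stopping, given $S_i<\infty$ we have $S_{i+1}=\infty$ with probability at least $1/(2C)$. On $\{S_i=\infty\}$ we have $g\ge(2C)^{-i}$. Choosing $i$ with $(1-1/(2C))^i\le\eps/2$ gives $\mu(E)\ge(2C)^{-i}\eps/2$.
\end{proof}

For a bounded open interval $J$, let $T_J$ be the minimum of $\tau_{8J}$ and an independent exponential time of rate $p=8|J|^{-2}$.

\begin{lemma}\label{lem:spread}
Let $L\in\LM$ be regular and $x\in J$. Then $\E_xT_J\le|J|^2/8$, $\E_xX_{T_J}=x$ and $\E_x(X_{T_J}-x)^2\le C|J|^2$. Moreover $\Pb_x(X_{T_J}\in E)\ge c_*(\eps)>0$ for all Borel sets $E\subset J$ with $|E|\ge\eps|J|$.
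\end{lemma}

\begin{proof}
Only the last claim needs proof, and we may take $J=B_{1/8}$. The measure $\mu(E)=\E_x\int_0^{\tau_{8J}}e^{-pt}\one_E(X_t)dt$ satisfies $\int(L-p)\phi\,d\mu=-\phi(x)$ for $\phi\in C^2$ vanishing outside $8J$. So $\mu(J)\ge c$ by \eqref{eq:barrier}. Now use Lemma \ref{lem:doubling} and $\Pb_x(X_{T_J}\in E)\ge p\mu(E)$.
\end{proof}

A H\"older estimate follows in the standard way; compare Foondun \cite{Foondun}.

\begin{lemma}\label{lem:holder}
There is $\beta=\beta(M)\in(0,1)$ such that for regular $L\in\LM$, $w\in\V$ and $x,y\in B_r$
\[
|w(x)-w(y)|\le C\big([w]_r+r^2\|Lw\|_\infty\big)(|x-y|/r)^\beta .
\]
\end{lemma}

\begin{proof}
By scaling and translation we may assume $r=1$, $y=0$, $[w]_1\le1$ and $|Lw|\le1$. Let $c=c_*(1/2)$ and $J=B_s$ with $s=s(M)<1$ small. Changing the sign if necessary, we have $w\le0$ on half of $J$. Since $w(x)\le1+x^2$, Lemma \ref{lem:spread} gives for $x\in J$
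\[
w(x)\le\E_xw(X_{T_J})+\E_xT_J\le1-c+Cs^2\le1-c/2 .
\]
Hence $[w+c/4]_{s/4}\le1-c/4$. The function $(w(sx/4)+c/4)/(1-c/4)$ satisfies the same assumptions for the rescaled operator, and iteration proves the claim.
\end{proof}

\begin{prop}\label{prop:compact}
Let $A$ be admissible. Let $A_n$ be regular and uniformly admissible, with resolvents $R^n_\lambda$, and let $A_nf\to Af$ a.e.\ for each $f\in C_c^\infty$. Then along a subsequence $R^n_\lambda f\to R_\lambda f$ uniformly for all $\lambda>0$ and $f\in C_0(\R)$. The limit is the resolvent of a Feller process that solves the martingale problem for $A$.
\end{prop}

\begin{proof}
By \eqref{eq:normal}, the normal form $L_n$ of $A_n$ satisfies $\|L_nR_\lambda^nf\|_\infty\le C_\lambda\|f\|_\infty$. By Lemma \ref{lem:holder} and \eqref{eq:kernel}, the functions $R^n_\lambda f$ are therefore relatively compact in $C_0(\R)$. A diagonal argument and the resolvent equation give a limit $(R_\lambda)$ that satisfies the resolvent equation. The measures $R_\lambda^n(x,\cdot)$ are tight and have uniformly bounded densities. So $R^n_\lambda f_n(x)\to R_\lambda f(x)$ whenever $f_n\to f$ boundedly a.e. In particular $\lambda R_\lambda1=1$, and $R_\lambda(\lambda-A)f=f$ for $f\in C_c^\infty$. We conclude as in Proposition \ref{prop:regular}.
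\end{proof}

\subsection{A Liouville lemma}

Let $\Pi$ be the set of probability measures $\pi$ on $\R$ such that $\int y^2\pi(dy)\le C_*$ and $\pi(F)\ge c_*(|F|/2)$ for all nondegenerate closed intervals $F\subset B_1$. By Lemma \ref{lem:spread} we can choose $C_*=C_*(M)$ so that $\Pi$ contains the law of $(X_{T_J}-z)/s$ whenever $X$ starts in $J=B_s(z)$. The set $\Pi$ is weakly compact, and the support of each of its elements contains $[-1,1]$.

We call a set of functions \emph{balanced at $(x,s)$} if there is one $\pi\in\Pi$ with mean zero such that $\int w(x+sy)\pi(dy)=w(x)$ for all its members $w$. We shall meet continuous functions $v$ with $v(0)=0$ which satisfy, for some constant $C_1$ and all $0<s\le R$,
\begin{gather}
[v]_R\le C_1(R/s)[v]_s<\infty,\tag{B1}\\
|v(x)-v(y)|\le C_1[v]_s(|x-y|/s)^\beta\quad\text{for }x,y\in B_s,\tag{B2}\\
[v]_s\le C_1\omega_s(v),\tag{B3}\\
\{v\}\text{ is balanced at }(0,s),\tag{B4}\\
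\{v,|v|\}\text{ is balanced at }(x,|x|/16)\text{ for every }x\ne0.\tag{B5}
\end{gather}
These conditions are preserved by dilations and by multiplication with constants. They are also preserved by convergence in $[\cdot]_1$, because $\Pi$ is compact and has bounded second moments.

We also note a compactness property. Suppose that $[v_j]_1$ is bounded and that $v_j$ satisfies (B1), (B2) for $1\le s\le R\le K_j$, where $K_j\to\infty$. Then a subsequence converges in $[\cdot]_1$. Indeed, (B2) gives local equicontinuity, and (B1) gives $|v_j(x)|\le CR^{-1/2}|x|^{3/2}$ for $|x|\ge R$ and $1\le R\le K_j$.

\begin{lemma}\label{lem:liouville}
A continuous function $v$ with $v(0)=0$ that satisfies (B1)--(B5) vanishes identically.
\end{lemma}

\begin{proof}
Suppose $v\not\equiv0$. By (B5) the set $\{v^+,v^-\}$ is balanced at each $x\ne0$. Thus the zero sets of $v^+$ and $v^-$ are open and closed in $\R\setminus\{0\}$. By (B4) the function $v$ takes both signs. We may therefore assume that $v>0$ on $(0,\infty)$ and $v<0$ on $(-\infty,0)$.

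For $x>0$ we have $v^-(x)=0$, so the average in (B5) involves only points of $[0,\infty)$. This yields a maximum principle: if $v(x)-px$ attains its maximum over $[0,\infty)$ at a positive point, then it is constant on $[0,\infty)$.

By (B1) the number $m=\limsup_{x\to\infty}v(x)/x$ is finite. The maximum principle with $p\downarrow m$ shows that $v(x)\le mx$ for $x\ge0$, so $m>0$. Choose $R_j\to\infty$ with $v(R_j)/R_j\to m$. A subsequence of $v(R_j\,\cdot)/R_j$ converges in $[\cdot]_1$. The limit $\tilde v$ satisfies (B1)--(B5), $\tilde v(1)=m$, and $\tilde v(x)\le mx$ for $x\ge0$. The maximum principle for $\tilde v$ gives $\tilde v(x)=mx$ for $x\ge0$.

Repeat this argument for $\tilde v$ on the negative half-line. We obtain a function that satisfies (B1)--(B5) and equals $mx$ for $x\ge0$ and $m'x$ for $x\le0$. Condition (B4) forces $m'=m$, and this contradicts (B3).
\end{proof}

\subsection{The influence of a small interval}

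\begin{prop}\label{prop:influence}
There are $\gamma=\gamma(M)\in(0,1]$ and $C=C(M)$ with the following property. If $L,L'\in\LM$ are regular and their kernels agree for $x$ outside an open interval $I$, then
\[
\|(1-L)^{-1}F-(1-L')^{-1}F\|_\infty\le C|I|^\gamma\|F\|_\infty,\qquad F\in L^\infty .
\]
\end{prop}

\begin{proof}
We may assume $I=B_\rho$, $\rho\le1$ and $\|F\|_\infty\le1$. Put $u=(1-L)^{-1}F$, so that $|Lu|\le2$. Let $X$ and $R'_\lambda$ be the process and the resolvent of $L'$. Fix $x_0\in\R$ and put $\mu=R_1'(x_0,\cdot)$. We have to estimate
\[
\Delta=u(x_0)-R_1'F(x_0)=\int(Lu-L'u)\,d\mu .
\]
For $0<r\le1$ define
\[
V(r)=r^{-2}\mu(B_r),\qquad\Theta(r)=V(r)\big(\omega_r(u)+r^2\big).
\]
Lemma \ref{lem:doubling} applies to $\mu$ on all intervals of length at most $2$. In particular $\mu$ has full support, and
\begin{equation}\label{eq:V}
V(s)\le C(r/s)V(r),\qquad0<s\le r\le1 .
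\end{equation}

\subsubsection*{Counting visits}
Let $r\le1$ and $\tau=\tau_{B_{2r}}$. Let $\sigma_1$ be the first entrance time into $\overline{B_r}$, and $\sigma_{j+1}$ the first entrance time after the exit from $B_{2r}$ that follows $\sigma_j$. Doob's inequality gives $\E_x\int_0^\tau e^{-t}dt\ge cr^2$ for $|x|\le r$. By the strong Markov property, $\sum_j\E_{x_0}e^{-\sigma_j}\le Cr^{-2}\mu(B_{2r})\le CV(r)$. Hence every bounded $\varphi$ that vanishes outside $B_r$ satisfies
\begin{equation}\label{eq:visits}
\Big|\int\varphi\,d\mu\Big|\le CV(r)\sup_{|x|\le r}\Big|\E_x\int_0^\tau e^{-t}\varphi(X_t)\,dt\Big| .
\end{equation}
By Dynkin's formula and \eqref{eq:exit},
\begin{equation}\label{eq:onevisit}
\Big|\E_x\int_0^\tau e^{-t}L'w(X_t)\,dt\Big|\le C[w]_r,\qquad w\in\V,\ |x|\le r .
\end{equation}
Take $\varphi=Lu-L'u$ and $w=u-\ell$ with $\ell$ affine. We obtain $|\Delta|\le C\Theta(r)$ for all $r\in[\rho,1]$.

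We claim that there is an integer $n=n(M)\ge1$ such that
\begin{equation}\label{eq:halving}
\text{if }2^n\rho\le r\le1,\text{ then }\Theta(s)\le\tfrac12\Theta(r)\text{ for some }s\in[2^{-n}r,r].
\end{equation}
This proves the proposition with $\gamma=1/n$. Indeed $\Theta(1)\le2$, and starting from $r=1$ we can apply \eqref{eq:halving} at least $\lfloor n^{-1}\log_2(1/\rho)\rfloor$ times.

Suppose then that for every $n$ there are data $L,L',F,x_0,\rho,r$ violating \eqref{eq:halving}. We suppress their dependence on $n$ and write $\Theta=\Theta(r)$. Subtracting an affine function from $u$, we obtain $v\in\V$ with $v(0)=0$, $[v]_r\le2\omega_r(u)$ and $|Lv|\le2$. Consider the range of scales
\[
\mathcal S=[\Lambda2^{-n}r,\ r/\Lambda],
\]
where $\Lambda=\Lambda(M)\ge8$ is large and $n$ is so large that $\mathcal S\neq\emptyset$. By \eqref{eq:V} we have $s^2V(s)\le C(s/r)\Theta$. Since $\Theta(s)>\Theta/2$, it follows that
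\begin{equation}\label{eq:lower}
V(s)\,\omega_s(v)\ge\Theta/4,\qquad s^2\le C(s/r)[v]_s,\qquad s\in\mathcal S .
\end{equation}
So by Lemma \ref{lem:holder}, $v$ satisfies (B2) for $s\in\mathcal S$, with a constant independent of $\Lambda$ and $n$. In particular $m=\sup_I|v|$ satisfies
\begin{equation}\label{eq:m}
m+\rho^2\le C(\rho/s)^\beta[v]_s,\qquad s\in\mathcal S .
\end{equation}

\subsubsection*{A subsolution for the second operator}
Choose a smooth convex function $H$ with bounded second derivative such that $H=0$ on $[-m,m]$, $H\ge0$, $|H'|\le1$ and $0\le|t|-H(t)\le m+\rho^2$. Put $w=H(v)\in\V$. Outside $I$, convexity gives $L'w=Lw\ge H'(v)Lv\ge-2$. On $I$ the nonnegative function $w$ vanishes, so $L'w\ge0$. Hence $\varphi=L'w+2$ is nonnegative. Applying \eqref{eq:visits} to $\varphi\one_{B_r}$ and then \eqref{eq:onevisit}, we find
\begin{equation}\label{eq:budget}
\int_{B_r}\varphi\,d\mu\le C\Theta .
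\end{equation}
For an interval $J$ with $|J|\le2$ and $x\in J$ put $D_J(x)=\E_x\int_0^{T_J}\varphi(X_t)dt\ge0$. By Dynkin's formula,
\begin{equation}\label{eq:defect}
\Big|\,\E_x|v(X_{T_J})|-|v(x)|-D_J(x)\Big|\le m+\rho^2+|J|^2 .
\end{equation}
With $p=8|J|^{-2}\ge2$ we have $D_J\le R_p'(\varphi\one_{8J})$ and $(p-1)R_1'R_p'\le R_1'$. Therefore
\begin{equation}\label{eq:gain}
\int_JD_J\,d\mu\le|J|^2\int_{8J}\varphi\,d\mu .
\end{equation}

\subsubsection*{An upper bound on all scales}
We show that
\begin{equation}\label{eq:upper}
V(s)[v]_s\le C\Theta,\qquad s\in\mathcal S .
\end{equation}
Choose $z$ with $[v]_s\le2(s/R)^{3/2}|v(z)|$, where $R=s\vee|z|$. Then $|v(z)|\le[v]_R\le2|v(z)|$. If $R>r/\Lambda$, we get $[v]_s\le2(\Lambda s/r)^{3/2}[v]_r$, and \eqref{eq:upper} follows from \eqref{eq:V}.

Otherwise $R\in\mathcal S$, and we take $J=B_R$. By (B2), $|v|\ge[v]_R/4$ on a subinterval of $J$ of length $cR$. Lemma \ref{lem:spread} gives $\E_x|v(X_{T_J})|\ge c_1[v]_R$ for all $x\in J$. Again by (B2), $|v|\le c_1[v]_R/2$ on $B_{c_2R}$. The constants $c_1,c_2\in(0,1)$ do not depend on $\Lambda$. By \eqref{eq:lower} and \eqref{eq:m}, the error in \eqref{eq:defect} is at most $C\Lambda^{-\beta}[v]_R$. We now fix $\Lambda$ so large that $D_J\ge c_1[v]_R/4$ on $B_{c_2R}$. Then Lemma \ref{lem:doubling}, \eqref{eq:gain} and \eqref{eq:budget} give $V(R)[v]_R\le C\Theta$. By \eqref{eq:V},
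\[
V(s)[v]_s\le C(s/R)^{1/2}V(R)[v]_R\le C\Theta .
\]
This proves \eqref{eq:upper}. Together, \eqref{eq:V}, \eqref{eq:lower} and \eqref{eq:upper} show that $v$ satisfies (B1) and (B3) for scales in $\mathcal S$, with a constant independent of $n$.

\subsubsection*{Passage to the limit}
Let $K_n=2^{\sqrt n}$. For large $n$ the range $\mathcal S$ contains at least $\sqrt n/3$ disjoint intervals of the form $[s/K_n,sK_n]$. By \eqref{eq:budget} one of them, given by $s=s_n$, satisfies
\begin{equation}\label{eq:pigeon}
\int_{\{s_n/K_n\le|x|\le s_nK_n\}}\varphi\,d\mu\le Cn^{-1/2}\Theta .
\end{equation}
Put $h_n=[v]_{s_n}$. By \eqref{eq:lower} and \eqref{eq:m} we have $m+\rho^2+s_n^2=o(h_n)$. A subsequence of the functions $v(s_n\,\cdot)/h_n$ converges in $[\cdot]_1$. The limit $v_\infty$ satisfies $[v_\infty]_1=1$, $v_\infty(0)=0$ and (B1)--(B3).

To verify (B4), fix $s>0$. Start the process of $L$ at $0$ and stop it at $T_J$, where $J=B_{ss_n}$. The mean of $v$ at this time has modulus at most $|J|^2=o(h_n)$. Any limit point in $\Pi$ of the rescaled laws therefore balances $v_\infty$ at $(0,s)$.

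To verify (B5), fix $x\ne0$ and let $J=s_nB_{|x|/16}(x)$. For large $n$ the interval $8J$ lies in the domain of integration in \eqref{eq:pigeon}, which is disjoint from $I$. For $0<\eps<|x|/16$, Lemma \ref{lem:doubling} and \eqref{eq:lower} give
\[
\mu(s_nB_\eps(x))\ge c(\eps,x)\,\mu(B_{s_n})\ge\tfrac14c(\eps,x)\,s_n^2\,\Theta/h_n .
\]
By \eqref{eq:gain} and \eqref{eq:pigeon}, the infimum of $D_J$ over $s_nB_\eps(x)$ is thus $o(h_n)$. Hence there are $x_n\to x$ with $D_J(s_nx_n)=o(h_n)$. Start the process of $L'$ at $s_nx_n$. By \eqref{eq:defect}, and because $|L'v|=|Lv|\le2$ on $8J$,
\[
\E|v(X_{T_J})|=|v(s_nx_n)|+o(h_n),\qquad\E v(X_{T_J})=v(s_nx_n)+o(h_n).
\]
Any limit point of the rescaled laws has mean zero and balances $\{v_\infty,|v_\infty|\}$ at $(x,|x|/16)$.

Lemma \ref{lem:liouville} now gives $v_\infty\equiv0$, which contradicts $[v_\infty]_1=1$. This proves \eqref{eq:halving}.
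\end{proof}

\begin{corollary}\label{cor:influence}
Let $A_1,A_2$ be regular members of a uniformly admissible family with normal forms in $\LM$. If their triplets agree outside an open interval $I$ with $|I|\le1$, then their resolvents satisfy $\|R_\lambda^1f-R_\lambda^2f\|_\infty\le C|I|^{\gamma(M)}\|f\|_\infty$. The constant depends only on $\lambda$ and the family.
\end{corollary}

\begin{proof}
Let $\|f\|_\infty\le1$ and $u=R^2_\lambda f$, and write $A_i=\frac{a_i}2L_i+B_i$. Then $|L_2u|\le C$. By Proposition \ref{prop:influence}, the function $\hat u=(1-L_1)^{-1}(1-L_2)u$ satisfies
\[
|L_1\hat u-L_2u|=|\hat u-u|\le C|I|^\gamma .
\]
Hence $|(\lambda-A_1)\hat u-f|\le C|I|^\gamma+C\one_I$. Now apply $R_\lambda^1$ and use \eqref{eq:kernel}.
\end{proof}

\subsection{The uniqueness theorem}

We can now prove the central result. It covers all solutions of the martingale problem, Markovian or not.

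\begin{thm}\label{thm:unique}
For every admissible triplet, the martingale problem is solved by a Feller process. Let $M$ be given by \eqref{eq:normal} and $\gamma=\gamma(M)$. If $\mathcal H^\gamma(\Sigma)=0$, then the martingale problem is well-posed.
\end{thm}

\begin{proof}
For existence, apply Proposition \ref{prop:compact} to the triplets $(a,b,\one_{|y|>1/n}\nu)$.

For uniqueness consider two solutions with the same initial distribution $\varpi$. Fix $\lambda>0$, and let $g_1,g_2$ be their densities as in \eqref{eq:dual}. It suffices to prove $g_1=g_2$, since the uniqueness of Laplace transforms and right continuity then identify the marginals.

Let $\delta\in(0,1)$ and $n\ge4$. Cover the compact set $\Sigma\cap[-n,n]$ by finitely many open intervals $I_k$ with $\sum_k|I_k|^\gamma<\delta$. As $\gamma\le1$, we may merge overlapping intervals and assume them to be disjoint. Put $U=\bigcup_kI_k\cup\{|x|>n-1\}$. By Lemma \ref{lem:sigma} there are an open set $U'\supset\Sigma\cup\{|x|\ge n\}$ and $\eps\le1$ such that $\sup_{x\notin U'}\vartheta_\eps(x)<1$ and the closed $\eps$-neighborhood of $U'$ lies in $U$. Define
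\[
\nu^0(x,dy)=\one_{U'}(x)\one_{|y|\le\eps}\,\nu(x,dy),\qquad
\tilde g_i=g_i+\tfrac2aK_{\nu^0}g_i,\qquad\theta_i=g_i/\tilde g_i,
\]
with $\theta_i=1$ where $\tilde g_i\in\{0,\infty\}$. Let $A_i$ have the triplet $(a,\theta_ib,\theta_i(\nu-\nu^0))$. These operators are regular and agree with $A$ outside $U$. Since $0\le\theta_i\le1$, they are admissible with the same bounds and the same $M$ as $A$. By \eqref{eq:taylor},
\[
\int\tilde g_i\,A_iu\,dx=\int g_i\,Au\,dx\quad(u\in\W),\qquad\|\tilde g_i-g_i\|_{L^1}\le C\int_Ug_i\,dx .
\]
Let $\|f\|_\infty\le1$ and $u_i=(\lambda-A_i)^{-1}f$. Then \eqref{eq:dual} yields
\begin{equation}\label{eq:mimic}
\Big|\int u_i\,d\varpi-\int g_if\,dx\Big|=\Big|\int(\tilde g_i-g_i)(f-\lambda u_i)\,dx\Big|\le C\int_Ug_i\,dx .
\end{equation}

Now replace the triplet of $A_1$ by that of $A_2$ on one interval $I_k$ after another. All operators obtained are regular and obey the same bounds. Call the last one $A_3$, and put $u_3=(\lambda-A_3)^{-1}f$. By Corollary \ref{cor:influence}, $\|u_1-u_3\|_\infty\le C\delta$. On $B_{n-1}$ we have $(\lambda-A_3)(u_3-u_2)=0$. So optional stopping and \eqref{eq:far} give $|u_3-u_2|\le C\eta_{n/2-1}$ on $B_{n/2}$. With \eqref{eq:mimic} we conclude that
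\[
\Big|\int(g_1-g_2)f\,dx\Big|\le C\Big(\delta+\eta_{n/2-1}+\varpi(B_{n/2}^c)+\int_U(g_1+g_2)\,dx\Big).
\]
The constant does not depend on $n$ or $\delta$, and the right side tends to zero as $\delta\to0$ and $n\to\infty$.
\end{proof}

\section{Sharpness and applications of the uniqueness theorem}\label{sec:sharp}

\subsection{Non-uniqueness on sets of positive dimension}

\begin{thm}\label{thm:counter}
Let $S\subset\R$ be a Borel set with $\dim S>0$. There are a compact null set $K\subset S$, a number $M$ and an operator $L\in\LM$ with the following properties.
\begin{enumerate}
\item[(a)] Its kernel $\nu$ is continuous at every point outside $K$ and vanishes for $x$ outside a bounded set. Each $\nu(x,\cdot)$ is a finite multiple of a Dirac mass on $(0,\infty)$.
\item[(b)] Let $\zeta$ be a bounded Borel function with $\inf\zeta>0$ that is constant outside a bounded set. Then a continuum of Feller processes solve the martingale problem for $\zeta L$. Any two of them have different laws from every starting point.
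\end{enumerate}
\end{thm}

\begin{proof}
Let $\alpha\in(1,2)$ be the number provided by Lemma \ref{lem:tree}. Choose $\delta\in(0,1/8)$ with
\begin{equation}\label{eq:delta}
\frac3{3+8\delta}>\frac1\alpha,\qquad1-\frac{8\delta}5>\frac1\alpha .
\end{equation}
We shall choose a large integer $\Lambda\ge4$, and then a large integer $N\ge\Lambda$. Lemma \ref{lem:tree} gives a tree of intervals $Q_v=[x_v,x_v+\rho_v]$ with properties (T1)--(T3). The estimates that determine $\Lambda$ and $N$ hold uniformly over all such trees. After a translation the root $o$ has $Q_o=[0,1]$. We write $|v|$ for the generation of $v$.

\subsubsection*{Construction of the kernel}
To a vertex $v$ we attach the \emph{cell} $I_v=[x_v,x_v+\Lambda\rho_v]$ and the interval $E_v=(x_v+2\rho_v,x_v+3\rho_v)$. The cells of its children are disjoint and lie in $I_v$ to the left of $E_v$. The \emph{target} $z_v$ is the right endpoint of the cell of the parent of $v$, and $z_o=\Lambda N$. Thus
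\[
(\Lambda-1)N\le(z_v-x_v)/\rho_v\le\Lambda N^2 .
\]
The set $K=\bigcap_n\bigcup_{|v|=n}I_v$ is compact and null. It lies in $S$, because every cell meets the compact set $S_0$ of Lemma \ref{lem:tree}. The intervals $E_v$ are disjoint, and they form a locally finite family outside $K$.

Fix a probability density $\phi\in C_c^\infty((2,3))$ and put $\phi_v(x)=\rho_v^{-1}\phi((x-x_v)/\rho_v)$. For numbers $\tau_v\in(0,1)$ to be chosen below, let
\[
P_v(x)=1-\tau_v\int_x^\infty\phi_v(y)\,dy,\qquad\kappa_v(x)=\frac{P_v'(x)}{(z_v-x)P_v(x)} .
\]
We define $\nu(x,\cdot)=\kappa_v(x)\delta_{z_v-x}$ for $x\in E_v$, and $\nu(x,\cdot)=0$ for all other $x$. If $\sup_v\tau_v<1$, then $\int y^2\nu(x,dy)$ is bounded and (a) holds.

\subsubsection*{A recursion for invariant densities}
By \eqref{eq:taylor}, a solution $g\ge0$ of
\begin{equation}\label{eq:invariant}
g+K_\nu g=1
\end{equation}
satisfies $\int g\,Lf\,dx=0$ for all test functions $f$. We shall find many solutions for the same kernel.

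Let numbers $t_v\in[1/4,3/4]$ be given, with equal values for siblings. We define affine functions $\ell_v,r_v,m_v$ recursively. Put $\ell_o=1$ and
\[
r_v(x)=t_v\,\ell_v(x_v)\,\frac{z_v-x}{z_v-x_v}.
\]
If $w$ is the left or only child of $v$, put $\ell_w=\ell_v$. If $w'$ is the right child, put $\ell_{w'}=\ell_v-r_w$. Finally put $m_v=\ell_v-\sum_wr_w$, where $w$ runs over the children of $v$. By induction, $\ell_v$ and $\ell_v-r_v$ are nondecreasing and positive on $[x_v,\infty)$. In particular $m_v$ is nondecreasing and positive on $E_v$. Define
\[
\Gamma_v(x)=\frac{(z_v-x)^+}{P_v(x)}\int_{-\infty}^x\frac{P_v'(y)\,m_v(y)}{z_v-y}\,dy,\qquad g=1-\sum_v\Gamma_v .
\]
The function $\Gamma_v\ge0$ vanishes to the left of $E_v$ and to the right of $z_v$. Between $E_v$ and $z_v$ it equals $r_v$ if and only if
\begin{equation}\label{eq:recursion}
t_v=\tau_v\Psi_v,\qquad\text{where}\quad\Psi_v=\int\phi_v(y)\,\frac{m_v(y)}{\ell_v(x_v)}\,\frac{z_v-x_v}{z_v-y}\,dy .
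\end{equation}

Suppose \eqref{eq:recursion} holds for all $v$. Consider a point of $I_v$ that lies in no cell of a child of $v$. The only terms of $\sum_u\Gamma_u$ that can be nonzero there belong to
\begin{itemize}
\item the left siblings of $v$ and of its ancestors, which contribute $1-\ell_v$;
\item the children of $v$ that lie to the left of the point;
\item the vertex $v$ itself.
\end{itemize}
To the left of $E_v$, therefore, $g$ is one of the positive affine functions above. On $E_v$, and to its right within $I_v$, we have $g=m_v-\Gamma_v$. Since $m_v(y)/(z_v-y)$ is increasing there,
\[
\Gamma_v\le m_v\,\frac{P_v-(1-\tau_v)}{P_v}<m_v .
\]
Outside $I_o$ we have $g=1-\Gamma_o$. Hence $0<g\le1$ outside $K$, and $g=1$ outside $[0,z_o]$. On $E_v$, differentiation gives
\[
\Big(\frac{\Gamma_v}{z_v-x}\Big)'=\kappa_v(m_v-\Gamma_v)=\kappa_vg .
\]
Thus $\Gamma_v(x)=(z_v-x)^+\int_{-\infty}^x\kappa_vg\,dy$. Summing over $v$ proves \eqref{eq:invariant}. Different values of $t_o$ give different solutions, because $g=1-r_o$ on $(\Lambda,z_o)$.

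\subsubsection*{Many solutions of the recursion}
Put $\sigma_v=\rho_v\ell_v'/\ell_v(x_v)\ge0$. Suppose that $v$ has $k\in\{1,2\}$ children, with common value $t$. In the variable $\xi=(x-x_v)/\rho_v$ we have $\ell_v/\ell_v(x_v)=1+\sigma_v\xi$. Passing a child located at $\xi_w\in[0,1]$ replaces an affine function $\ell$ by
\[
\ell(\xi)-t\,\ell(\xi_w)\frac{\Lambda-\xi}{\Lambda-\xi_w}.
\]
For $0\le\xi\le3$ this fraction is $1+O(1/\Lambda)$, and so is the last fraction in \eqref{eq:recursion}. Consequently $\Psi_v=\Psi_v(\sigma_v,t)$, where
\begin{equation}\label{eq:psi}
\Psi_v(\sigma,t)=(1-t)^k+\Lambda^{-1}p_v(t)+\sigma\,\tilde p_v(t).
\end{equation}
Here $p_v,\tilde p_v$ are polynomials of degree at most two whose coefficients are bounded by an absolute constant.

For a child $w$, the number $\sigma_w$ is $\rho_w/\rho_v\le1/N$ times the quotient of the slope of $\ell_w/\ell_v(x_v)$ and its value at $\xi_w$. This value is at least $1-t$. So $\sigma_w=S_w(\sigma_v,t)$ with a rational function $S_w$, and there is an absolute constant $C_0\ge1$ such that
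\begin{equation}\label{eq:slopes}
|\partial_\sigma\Psi_v|\le C_0,\qquad|S_w|+|\nabla S_w|\le C_0/N\qquad\text{on }[0,1]\times[\tfrac14,\tfrac34].
\end{equation}
As $\sigma_o=0$, we always have $\sigma_v\le C_0/N\le1$.

We first prescribe one solution. Let $t_v^0=3/8$ for ordinary vertices and $t^0_v=5/8-\delta$ for auxiliary ones, and let $\sigma_v^0$ be the resulting slopes. We \emph{define} $\tau_v$ by requiring \eqref{eq:recursion} for this family. Write $t^0$ for the value of the children of $v$. By \eqref{eq:psi}, up to errors $O(1/\Lambda)$ in the first two columns, we have
\[
\begin{array}{l|c|c|c}
&\tau_v&-\tau_v\partial_t\Psi_v(\sigma^0_v,t^0)&\alpha_v\\\hline
\text{ordinary, two children}&24/25&6/5&9/10\\
\text{ordinary, one child}&3/(3+8\delta)&3/(3+8\delta)&\alpha\\
\text{auxiliary}&1-8\delta/5&1-8\delta/5&\alpha
\end{array}
\]
In each row the product of the last two entries exceeds $1$, by \eqref{eq:delta}. Hence there is $\eps_0\in(0,1/8)$, depending only on $\alpha$ and $\delta$, such that for large $\Lambda$
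\begin{equation}\label{eq:expansion}
0<\tau_v\le1-\eps_0,\qquad-\tau_v\partial_t\Psi_v(\sigma,t)\ge\frac{1+\eps_0}{\alpha_v}
\end{equation}
whenever $|t-t^0|\le\eps_0$ and $0\le\sigma\le C_0/N$. This completes the definition of the kernel.

Keeping these $\tau_v$, we now start from any $t_o$ close to $3/8$ and solve \eqref{eq:recursion} one generation after another. Suppose $t_v$ and $\sigma_v$ are known, and put
\[
d_v=|t_v-t_v^0|+C_0|\sigma_v-\sigma_v^0| .
\]
Then $|\tau_v\Psi_v(\sigma_v,t^0)-t_v|\le d_v$. If $\alpha_vd_v\le\eps_0$, then by \eqref{eq:expansion} the equation $\tau_v\Psi_v(\sigma_v,t)=t_v$ has a solution with $|t-t^0|\le\alpha_vd_v/(1+\eps_0)$. We give this value to the children $w$ of $v$. By \eqref{eq:slopes}, for $N$ large,
\[
d_w\le\frac{\alpha_vd_v}{1+\eps_0}+\frac{3C_0^2}Nd_v\le\alpha_vd_v .
\]
By (T3) the products of the $\alpha_v$ along paths from the root are bounded. So the construction never stops if $d_o=|t_o-3/8|$ is small enough. For every $t_o$ in an interval around $3/8$ we thus obtain a solution $g$ of \eqref{eq:invariant}.

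\subsubsection*{Construction of the processes}
Fix such a solution $g$ and put $g_n=g+\sum_{|v|>n}\Gamma_v$. Then $g\le g_n\le1$, and $g_n=g$ outside the cells of generation $n$. Let $L_n$ have the kernel $\nu_n=(g/g_n)\nu$ on $\bigcup_{|v|\le n}E_v$, and no jumps elsewhere. Then $L_n\in\LM$ is regular, $g_n+K_{\nu_n}g_n=1$, and $L_nf\to Lf$ outside $K$. Proposition \ref{prop:compact}, applied to $\zeta L_n$, gives a Feller process that solves the martingale problem for $\zeta L$. Let $R_1$ be its $1$-resolvent.

Let $f\in C_c(\R)$ and $u_n=(1-\zeta L_n)^{-1}f$. Outside a fixed bounded set we have $u_n=\zeta u_n''$ with constant $\zeta$. So $u_n$ and $u_n'$ decay exponentially there, uniformly in $n$. By \eqref{eq:taylor},
\[
\int\frac{g_n}\zeta(u_n-f)\,dx=\int g_nL_nu_n\,dx=\int u_n''\,dx=0 .
\]
In the limit, the measure $(g/\zeta)dx$ is invariant for the Markov kernel $R_1$.

Each $R_1(x,\cdot)$ has full support. Indeed, the measure $\zeta(y)R_1(x,dy)$ satisfies the hypothesis of Lemma \ref{lem:doubling} on all short intervals, with $p=1/\inf\zeta$. If it vanished on one interval, it would vanish everywhere.

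Suppose two different solutions $g,g'$ led to the same kernel $R_1$. Then $(g-g')\zeta^{-1}dx$ would be a nonzero invariant signed measure with compact support. Its total variation $\theta$ satisfies $\theta\le\theta R_1$, and both sides have the same finite mass. So $\theta=\theta R_1$ would have full support, which is a contradiction.

Finally, suppose the two processes had the same law from some starting point $x$. By the Markov property their resolvents would satisfy $R_1f=R_1'f$ almost everywhere for $R_1(x,\cdot)$, for each $f\in C_0(\R)$. Continuity would give $R_1=R_1'$, which we have excluded.
\end{proof}

Combining the two theorems, we obtain the characterization announced in the introduction.

\begin{thm}\label{thm:main}
For a Borel set $S\subset\R$ the following are equivalent.
\begin{enumerate}
\item[(i)] The martingale problem is well-posed for every admissible triplet whose kernel is continuous at all points outside $S$.
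\item[(ii)] The same holds for all such triplets with $a\equiv1$.
\item[(iii)] $\dim S=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:sigma} such a triplet has $\Sigma\subset S$. So (iii) implies (i) by Theorem \ref{thm:unique}. Clearly (i) implies (ii). Theorem \ref{thm:counter} with $\zeta\equiv1/2$ shows that (ii) implies (iii).
\end{proof}

\subsection{Symbols of Feller processes}

The symbol of an operator $A$ is the function $q$ defined by $Ae_\xi(x)=-q(x,\xi)e_\xi(x)$, where $e_\xi(x)=e^{ix\xi}$. For diffusions, a continuous uniformly elliptic symbol determines the process \cite{SV}. With jumps this is false already on the line.

\begin{corollary}\label{cor:symbol}
There is a continuum of Feller processes on $\R$ whose generators are defined and agree on $C_c^\infty(\R)$, and whose common symbol satisfies
\[
c\,\xi^2\le\operatorname{Re}q(x,\xi)\le|q(x,\xi)|\le\tfrac12\xi^2,\qquad|q(x,\xi)-q(x',\xi)|\le C|x-x'|\,|\xi|^3 .
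\]
\end{corollary}

\begin{proof}
In Theorem \ref{thm:counter} put $h(x)=\int y^2\nu(x,dy)$ and $\zeta=1/(2+h)$. The symbol of $\zeta L$ satisfies the first chain of inequalities with $c=1/(2+M)$. Outside the intervals $E_v$ it equals $\xi^2/2$. On $E_v$ we have
\[
q(x,\xi)=\frac{\xi^2}2+\frac{h(x)\,\xi^2}{2+h(x)}\int_0^1(1-s)\big(e^{is\xi(z_v-x)}-1\big)\,ds .
\]
The second term has compact support in $E_v$. Its derivative in $x$ is bounded by $C|\xi|^3$, because $|h'|\le C/\rho_v$ and $z_v-x\le C\rho_v$ on $E_v$. This proves the Lipschitz bound. In particular $\zeta Lf\in C_0(\R)$ for $f\in C_c^\infty$. So $f$ belongs to the domain of the generator of every Feller solution, and its image is $\zeta Lf$.
\end{proof}

\subsection{Weak solutions of associated SDE}

Let $W$ be a Brownian motion. Let $\tilde\xi$ be an independent compensated Poisson random measure on $[0,\infty)\times\R$ whose intensity is Lebesgue measure. We consider
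\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(X_s)\,ds+\int_0^t\!\!\int_\R j(X_{s-},u)\,\tilde\xi(ds,du).
\end{equation}
The coefficients are Borel functions such that $\inf\sigma>0$ and $\sigma(x)+|b(x)|+\|j(x,\cdot)\|_{L^2}$ is bounded.

\begin{corollary}
If $x\mapsto j(x,\cdot)\in L^2(\R)$ is continuous at all points outside a set of Hausdorff dimension zero, then \eqref{eq:sde} has a weak solution for every initial distribution, and it is unique in law. Conversely, let $S$ be a Borel set of positive dimension. Then there is a coefficient $j$, continuous in this sense at all points outside $S$, such that uniqueness in law fails from every starting point with $\sigma\equiv1$ and $b\equiv0$.
\end{corollary}

\begin{proof}
Let $\nu(x,\cdot)$ be the image of Lebesgue measure under $j(x,\cdot)$, restricted to $\R\setminus\{0\}$. The laws of weak solutions of \eqref{eq:sde} are exactly the solutions of the martingale problem for the admissible triplet $(\sigma^2,\,b-\int_{|y|>1}y\,\nu(\cdot,dy),\,\nu)$; see \cite[Theorems II.2.42 and III.2.26]{JS}. The kernel $\nu$ is continuous wherever $j$ is, so the first claim follows from Theorem \ref{thm:unique} and Lemma \ref{lem:sigma}. For the second, take $j(x,u)=(z_v-x)\one_{\{0<u<\kappa_v(x)/2\}}$ for $x\in E_v$ and $j(x,\cdot)=0$ elsewhere. Then apply Theorem \ref{thm:counter} with $\zeta\equiv1/2$.
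\end{proof}

\appendix
\section{Trees in sets of positive dimension}

We use Frostman's lemma \cite[Theorem 8.8]{Mattila}. If $S\subset\R$ is a Borel set and $0<s<\dim S$, then there is a probability measure $\mu$ with compact support $S_0\subset S$ such that $\mu(Q)\le C|Q|^s$ for all intervals $Q$.

\begin{lemma}\label{lem:tree}
Let $S$ be a Borel set with $\dim S>0$. There are $\alpha\in(1,2)$ and a compact set $S_0\subset S$ such that the following holds for every integer $\Lambda\ge1$ and all sufficiently large integers $N$. There is an infinite rooted tree whose vertices carry intervals $Q_v=[x_v,x_v+\rho_v]$ meeting $S_0$, with $\rho_o=1$ at the root, such that:
\begin{enumerate}
\item[(T1)] Each vertex is either \emph{ordinary} or \emph{auxiliary}, and the root is ordinary. An ordinary vertex has two ordinary children or one auxiliary child. An auxiliary vertex has one ordinary child.
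\item[(T2)] If $w$ is a child of $v$, then $Q_w\subset Q_v$ and $N^{-2}\le\rho_w/\rho_v\le N^{-1}$. Siblings $w,w'$ satisfy $\rho_w=\rho_{w'}$ and $|x_w-x_{w'}|>\Lambda\rho_w$.
\item[(T3)] Put $\alpha_v=9/10$ if $v$ has two children and $\alpha_v=\alpha$ otherwise. Then the products of the $\alpha_v$ along all finite paths from the root have a common bound.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $s,\mu,S_0$ as above and put $\alpha=(10/9)^{s/4}$. Let $N^s\ge4\Lambda+2$, and choose a unit interval $Q_o$ of positive mass. Given an ordinary vertex $v$ with $\mu(Q_v)>0$, cut $Q_v$ into $N^2$ equal intervals, and let $Q$ be one of largest mass.

If $\mu(Q)\ge N^{-s}\mu(Q_v)$, we give $v$ one auxiliary child. It carries an interval of length $\rho_v/N$ that lies in $Q_v$ and contains $Q$, and its own child carries $Q$.

Otherwise the pieces at most $\Lambda$ places away from $Q$ have total mass at most $(2\Lambda+1)N^{-s}\mu(Q_v)\le\mu(Q_v)/2$. So one of the remaining pieces, $Q'$, satisfies $\mu(Q)\ge\mu(Q')\ge\mu(Q_v)/(2N^2)$. We give $v$ two children, carrying $Q$ and $Q'$.

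Properties (T1) and (T2) are clear. For (T3), choose $\theta$ with $N^{2\theta}=10/9$ and consider $D_v=(\mu(Q_v)\rho_v^{-s})^\theta$. On passing to the next ordinary vertex, $D_v$ is multiplied by at least $N^{s\theta}=\alpha^2$ in the first case, and by at least $(N^{2s-2}/2)^\theta\ge9/10$ in the second. Hence the product of the $\alpha_u$ over the strict ancestors of an ordinary vertex $v$ is at most $D_v/D_o$. This is bounded by the choice of $\mu$.
\end{proof}

\end{document}
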